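\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1(\mathbb F_q)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Polynomial twists of Rankin--Selberg coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that products $\lambda_1(n+h)\lambda_2(n)$ of Hecke eigenvalues do not correlate with nonlinear polynomial phases modulo a prime $q$, with a power saving, once the length of the sum exceeds $q^{1+\epsilon}$. For $h=0$ this is the range that the Lindel\"of hypothesis gives. We deduce a bound for sums over primes in the same range. We also show that Weyl sums of any degree with $\GL_2$ coefficients cancel from the square root of the modulus onwards, when the modulus has a prime factor of about that size.
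\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
How long must a sum of automorphic coefficients be before it cancels against an algebraic function modulo a prime $q$? We study this question for Rankin--Selberg coefficients and their shifted versions, twisted by polynomial phases. The relevant conductor is $q^4$, so the convexity barrier lies at length $q^2$. Our main result gives a power saving from length $q^{1+\epsilon}$.

\subsection{Setup}
By a cusp form we mean a holomorphic or Maass Hecke cusp form $f$ for $\SL_2(\Z)$. Its Hecke eigenvalues $\lambda_f(n)$ are real, and by Rankin and Selberg,
\begin{equation}\label{rs}
\sum_{n\leq x}\lambda_f(n)^2=C_fx+O_f(x^{3/5}).
\end{equation}

Consider first the sums $\sum_{n\asymp N}\lambda_f(n)K(n)$. If $K$ is a trace function modulo a prime $q$, Fouvry, Kowalski and Michel \cite{FKM} obtain a power saving for $N>q^{3/4+\epsilon}$. For moduli $Q$ with a suitable factorization, Lin and Michel \cite{LM} reach the Weyl range $N>Q^{2/3+\epsilon}$. For $K(n)=n^{it}$, Holowinsky, Munshi and Qi \cite{HMQ} pass the Weyl range and reach $N>t^{0.612}$. Quadratic phases are special: for them Pitt \cite{Pitt} proved a power saving that is uniform in the coefficients.

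In higher degree the known ranges are longer. For trace function twists of $\GL_3$ coefficients, \cite{KLMS} requires $N>q^{4/3+\epsilon}$. For Rankin--Selberg coefficients twisted by an archimedean phase of size $t$, Huang, Sun and Zhang \cite{HSZ} require $N>t^{8/5+\epsilon}$. For the particular phase $n^{it}$, the Weyl bound of Blomer, Jana and Nelson \cite{BJN} gives $N>t^{4/3+\epsilon}$. The problem of shortening such ranges is discussed in \cite{LM}.

We fix cusp forms $f_1,f_2$, possibly equal, with eigenvalues $\lambda_1,\lambda_2$, and study
$$S:=\sum_{N<n\leq N'}\lambda_1(n+h)\lambda_2(n)\,e\left(\frac{P(n)}{q}+\xi n\right),$$
where $N\leq N'\leq 2N$, $h$ is an integer with $0\leq h\leq N$, and $\xi\in\R$.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ with the following property. Let $q$ be a prime, and let $P\in\Z[X]$ have degree $d\geq2$ and leading coefficient prime to $q$. If $0<\eta\leq1$ and $N\geq q^{1+\eta}$, then
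$$S\ll Nq^{-c\eta^2}.$$
The implied constant depends only on $f_1,f_2,d$ and $\eta$.
\end{thm}

\begin{rmk}
Take $h=\xi=0$ and expand $e(P(n)/q)$ in Dirichlet characters $\chi$ modulo $q$. Weil's bound and the Lindel\"of hypothesis for all $L(s,f_1\times f_2\times\chi)$ give $S\ll Nq^{-1/2}+(Nq)^{1/2+\epsilon}$. Theorem \ref{thm1} has a much smaller saving, but it holds unconditionally in the same range.
\end{rmk}

The uniformity in $h$ and $\xi$ has an application to a single cusp form.

\begin{thm}\label{thm2}
Let $f$ be a cusp form and $0<\eta\leq1/2$. Let $q$ be a prime and $r$ a positive integer with
$$N^\eta\leq q\leq N^{1-\eta},\qquad r\leq N^{1-\eta},\qquad q\nmid r.$$
Let $P\in\Z[X]$ have degree $d\geq3$ and leading coefficient prime to $q$. Then for every $\psi:\Z\to\C$ of period $r$ with $|\psi|\leq1$, and all $\alpha,\beta\in\R$,
$$\sum_{n\leq N}\lambda_f(n)\psi(n)\,e\left(\frac{P(n)}{q}+\alpha n^2+\beta n\right)\ll_{f,d,\eta}N^{1-\delta},$$
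where $\delta>0$ depends only on $\eta$.
\end{thm}

\begin{exmp}
Let $Q=qr$ with $q\asymp r$, and let $P$ be as in Theorem \ref{thm2}. Since $e(P(n)/Q)=e(\bar rP(n)/q)e(\bar qP(n)/r)$, the Weyl sum $\sum_{n\leq N}\lambda_f(n)e(P(n)/Q)$ has a power saving for $Q^{1/2+\epsilon}\leq N\leq Q$. This should be compared with the Weyl range $N>Q^{2/3+\epsilon}$.
\end{exmp}

One may also sum over primes without changing the range.

\begin{thm}\label{thm3}
Suppose that $f_1,f_2$ are holomorphic, and let $q,P$ be as in Theorem \ref{thm1}. If $0<\eta\leq1/2$ and $q^{1+\eta}\leq N\leq q^{1/\eta}$, then
$$\sum_{p\leq N}\lambda_1(p)\lambda_2(p)\,e\left(\frac{P(p)}{q}\right)\ll_{f_1,f_2,d,\eta}Nq^{-\delta},$$
where $\delta>0$ depends only on $\eta$.
\end{thm}

\begin{rmk}
We do not treat general trace functions. Lemma \ref{cyclic} uses the pole of order at least two that $P$ has at infinity, and its proof does not apply to Kloosterman sums, for instance.
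\end{rmk}

\subsection{Outline of proof of Theorem 1}
We detect the equation $m=n+h$ in three steps. We impose it modulo $q$. We cut both variables into $K$ windows, which forces $m-n-h\ll N/K$. We then detect what is left by an integral. The windows are a form of Munshi's conductor lowering \cite{Munshi}. Reading the result on a Hecke orbit, as in \cite{Ven,FKM}, gives roughly
$$\frac SN\approx\int_0^1\tr\big(\Phi_2(z(x))^*\,V\,\Phi_1(z(x+q\xi))\big)e(-hx/q)\,\mathrm dx.$$
Here $z(x)$ runs over a closed horocycle of length $N/q$, and $V$ is a unitary operator on $\ell^2(\PP)$ which encodes $P$ and $h$. Each $\Phi_\nu$ is a matrix with one row for each Hecke point and one column for each window.

Modularity takes the form $\Phi_\nu(\gamma g)=\sigma(\gamma)\Phi_\nu(g)$, where $\sigma$ is a permutation representation. We group the points of the horocycle that are close modulo $\SL_2(\Z)$. This leaves expressions $\tr(\Phi_2^*B\Phi_1)$, where $B$ is an average of many unitary operators $\sigma(\gamma)^{-1}V\sigma(\gamma')$.

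We do not bound the norm of $B$. Instead we expand a high moment $\tr(BB^*)^j$ into complete exponential sums, in the spirit of Burgess \cite{Burgess}. Apart from the diagonal terms, these sums have square root cancellation in all their variables. Hence $\tr(BB^*)^j\ll1$, so $B$ has few large singular values. On the other hand, the columns of $\Phi_\nu$ are almost orthogonal, so a large value of $\tr(\Phi_2^*B\Phi_1)$ would require about $K$ large singular values. This saves $K^{-1/(2j)}$. The idea of playing a trace bound against multiplicity is that of Sarnak and Xue \cite{SX}. Here the multiplicity is supplied by the windows.

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. For a matrix $B$, we denote the operator norm by $\|B\|$, and the $\ell^p$ norm of the singular values by $\|B\|_p$. We put $G=\SL_2(\R)$, $\Gamma=\SL_2(\Z)$ and
$$\mathrm n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mathrm a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$
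We give $\Gamma\backslash G$ its invariant probability measure, and $G$ a left invariant Riemannian distance. Implied constants may depend on the cusp forms, $d$, $\eta$ and $\epsilon$, but an exponent written $O(1)$ is always absolute. All three theorems are trivial for bounded $q$, so we assume that $q$ is large, and in particular that $q>d$.

\section{Complete exponential sums}
Let $F\in\F_q[x_1^{\pm1},\dots,x_s^{\pm1}]$. Let $\Delta\subset\R^s$ be the convex hull of the origin and the exponents occurring in $F$. For a face $\tau$ of $\Delta$, let $F_\tau$ be the sum of the terms of $F$ with exponent in $\tau$. One calls $F$ \emph{nondegenerate} if, for each face $\tau$ not containing the origin, the partial derivatives of $F_\tau$ have no common zero in $(\overline{\F}_q^\times)^s$. We use the following theorem of Adolphson and Sperber \cite{AS} and Denef and Loeser \cite{DL}.

\begin{lemma}\label{AS}
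If $F$ is nondegenerate and $\dim\Delta=s$, then
$$\Big|\sum_{x\in(\F_q^\times)^s}e_q(F(x))\Big|\leq s!\,\mathrm{vol}(\Delta)\,q^{s/2}.$$
\end{lemma}

The next estimate has no exceptional parameters, which is essential for us.

\begin{lemma}\label{cyclic}
Let $l\geq2$ and $2\leq d<q$. For $i\in\Z/l\Z$, let $Q_i\in\F_q[X]$ have degree $d$, and let $h_i\in\F_q$, $k_i\in\F_q^\times$. Put
$$F(n,t)=\sum_{i\in\Z/l\Z}\Big(Q_i(n_i)+t_in_i+h_it_i+k_i\frac{n_{i+1}}{t_i}\Big).$$
Then
$$\sum_{n,t\in(\F_q^\times)^l}e_q(F(n,t))\ll_{l,d}q^l.$$
\end{lemma}

\begin{proof}
The exponents of the monomials $n_i^d$ and $t_in_i$ span $\R^{2l}$, and $\mathrm{vol}(\Delta)\ll_{l,d}1$. By Lemma \ref{AS} it is enough to show that $F$ is nondegenerate.

Let $\tau$ be a face not containing the origin. There is a linear form $\omega$ with $\omega\leq1$ on $\Delta$, with equality exactly on $\tau$. We call the value of $\omega$ at the exponent of a monomial its weight, and we write $a_i,b_i$ for the weights of $n_i,t_i$. Since $n_i^d$ occurs in $F$,
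$$a_i\leq1/d\leq1/2.$$
In each of the following cases, one partial derivative of $F_\tau$ is a nonzero monomial.

Suppose first that $F_\tau$ contains a term $k_in_{i+1}/t_i$. Then $b_i=a_{i+1}-1\leq-1/2$, so $t_in_i$ and $t_i$ have weight at most $0$. Hence $\partial F_\tau/\partial t_i=-k_in_{i+1}/t_i^2$. From now on we assume that $F_\tau$ contains no term of this kind.

If for some $i$ exactly one of $t_in_i$ and $h_it_i$ occurs as a nonzero term of $F_\tau$, then $\partial F_\tau/\partial t_i$ equals $n_i$ or the nonzero constant $h_i$. If both occur, then $a_i=0$. In that case no term of $Q_i(n_i)$ lies on $\tau$, and $\partial F_\tau/\partial n_i=t_i$.

In the remaining case $F_\tau$ involves none of the $t_i$. It then contains a monomial $n_i^m$ with $1\leq m\leq d$. From $ma_i=1$ and $da_i\leq1$ we get $m=d$. So $\partial F_\tau/\partial n_i$ is a nonzero multiple of $n_i^{d-1}$, because $d<q$.
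\end{proof}

\section{Analysis of the twisting operator}
We identify $u\in\F_q$ with the line spanned by the row vector $(1,u)$, and $\infty$ with the line spanned by $(0,1)$. Then $\gamma=\left(\begin{smallmatrix}a&b\\c&d'\end{smallmatrix}\right)\in\Gamma$ acts on $\PP$ from the right, by $u\gamma=(b+d'u)/(a+cu)$. The formula
$$(\sigma(\gamma)v)(u)=v(u\gamma)$$
defines a unitary representation of $\Gamma$ on $\ell^2(\PP)$. For $n\in\F_q$, let $\mathbf e_n(u)=q^{-1/2}e_q(nu)$ for $u\in\F_q$, and $\mathbf e_n(\infty)=0$. Together with the indicator function $\mathbf e_\infty$ of $\infty$, these vectors form an orthonormal basis.

Suppose that $q\nmid c$. The substitution $u=-t-a/c$ gives $u\gamma=d'/c+1/(c^2t)$. Therefore, for $m,n\in\F_q$,
\begin{equation}\label{kloos}
\langle\sigma(\gamma)\mathbf e_n,\mathbf e_m\rangle=\frac1q\sum_{t\in\F_q^\times}e_q\Big(\frac{am+d'n}{c}+mt+\frac{n}{c^2t}\Big).
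\end{equation}

For a polynomial $P$ and a shift $h$, we define a unitary operator $V_{P,h}$ by
$$V_{P,h}\,\mathbf e_{n+h}=e_q(P(n))\,\mathbf e_n\quad(n\in\F_q),\qquad V_{P,h}\,\mathbf e_\infty=\mathbf e_\infty.$$
Its adjoint is the operator attached to the polynomial $-P(X-h)$ and the shift $-h$.

\begin{lemma}\label{word}
Let $l\geq2$ and $2\leq d<q$. For $1\leq i\leq l$, let $P_i\in\F_q[X]$ have degree $d$, let $h_i\in\F_q$, and let $\rho_i\in\Gamma$ have lower left entry $c_i$ prime to $q$. Then
$$\tr\big(V_{P_1,h_1}\sigma(\rho_1)\cdots V_{P_l,h_l}\sigma(\rho_l)\big)\ll_{l,d}1.$$
\end{lemma}

\begin{proof}
Write $X_i=V_{P_i,h_i}\sigma(\rho_i)$. Let $\Pi$ be the orthogonal projection onto the span of the $\mathbf e_n$ with $n\in\F_q^\times$. We insert $\Pi$ after each $X_i$ in turn. Each insertion changes the product by an operator of rank at most $2$ and norm at most $1$. So, up to an error of at most $2l$, the trace equals
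$$\sum_{n\in(\F_q^\times)^l}\prod_{i}\langle X_i\mathbf e_{n_{i+1}},\mathbf e_{n_i}\rangle=\sum_{n\in(\F_q^\times)^l}\prod_ie_q(P_i(n_i))\,\langle\sigma(\rho_i)\mathbf e_{n_{i+1}},\mathbf e_{n_i+h_i}\rangle,$$
with indices modulo $l$. By (\ref{kloos}) this is $q^{-l}$ times the sum in Lemma \ref{cyclic}, with $k_i=c_i^{-2}$ and with $Q_i-P_i$ of degree at most one.
\end{proof}

We call matrices $\gamma_i\in\Gamma$, $i\in I$, \emph{separated} if their bottom rows are pairwise non-proportional modulo $q$. Equivalently, the lower left entry of $\gamma_i\gamma_{i'}^{-1}$ is prime to $q$ whenever $i\neq i'$.

\begin{prop}\label{schatten}
Let $P$ be as in Theorem \ref{thm1}, and let $V=V_{P,h}$. Let $(\gamma_i)_{i\in I}$ and $(\gamma_i')_{i\in I}$ be two separated families, and let $|\theta_i|\leq1$. Then for every integer $j\geq1$,
$$\Big\|\sum_{i\in I}\theta_i\,\sigma(\gamma_i)^{-1}V\sigma(\gamma_i')\Big\|_{2j}\ll_{j,d}|I|+|I|^{1/2}q^{1/(2j)}.$$
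\end{prop}

\begin{proof}
The operators $A_i=\sigma(\gamma_i)^{-1}V\sigma(\gamma_i')$ are unitary. The $2j$-th power of the left hand side is at most
$$\sum_{i_1,\dots,i_{2j}\in I}\big|\tr(A_{i_1}A_{i_2}^*\cdots A_{i_{2j-1}}A_{i_{2j}}^*)\big|.$$
If two cyclically adjacent indices agree, the corresponding factors cancel, and the remaining word is still alternating. We repeat this as long as possible.

A word that cancels completely is determined by the position and the index of the pair removed at each of the $j$ steps. So there are at most $(2j|I|)^j$ such words. Each has trace $q+1$.

Any other word reduces, after a rotation, to $A_{i_1}A_{i_2}^*\cdots A_{i_l}^*$, where $l$ is even, $2\leq l\leq2j$, and cyclically adjacent indices are distinct. Its trace is
$$\tr\big(V\sigma(\gamma'_{i_1}\gamma_{i_2}'^{-1})\,V^*\sigma(\gamma_{i_2}\gamma_{i_3}^{-1})\cdots V^*\sigma(\gamma_{i_l}\gamma_{i_1}^{-1})\big),$$
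which is $O_{j,d}(1)$ by Lemma \ref{word}. The whole sum is therefore $O_{j,d}(q|I|^j+|I|^{2j})$.
\end{proof}

\section{Proof of Theorem 1}
Throughout this section we put
$$V=V_{P,h},\qquad E=N/q\geq q^\eta,\qquad K=q^{\kappa\eta},$$
where $\kappa>0$ is a sufficiently small absolute constant. Since $q$ is large, $K\geq2$.

\subsection{Automorphic vectors}
Let $\mathcal D$ be the set of monomials of degree at most two in a fixed basis of the Lie algebra of $G$, acting on $C^\infty(\Gamma\backslash G)$. We recall some standard facts about the Kirillov model.

\begin{lemma}\label{kirillov}
Let $f$ be a cusp form. There are a constant $c_f>0$ and a linear map $W\mapsto\varphi_W$ from $C_c^\infty(0,\infty)$ to $C^\infty(\Gamma\backslash G)$ such that
\begin{align}
\varphi_W(\mathrm n(x)\mathrm a(y))&=\sum_{n\geq1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e(nx),\label{fourier}\\
\int_{\Gamma\backslash G}\varphi_W\overline{\varphi_{W'}}&=c_f\int_0^\infty W(y)\overline{W'(y)}\,\frac{\mathrm dy}{y}.\label{unitary}
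\end{align}
There is an absolute constant $A_0$ such that, if $W$ is supported in $[1/2,4]$,
\begin{equation}\label{sup}
\max_{D\in\mathcal D}\|D\varphi_W\|_\infty\ll_f\max_{m\leq A_0}\|W^{(m)}\|_\infty.
\end{equation}
\end{lemma}

For (\ref{fourier}) and (\ref{unitary}), see \cite[Section 2]{BH}. To obtain (\ref{sup}), one bounds the supremum of a cuspidal function by an $L^2$ Sobolev norm of fixed order \cite{BR}. One then applies (\ref{unitary}), using that the Lie algebra acts on $W$ by differential operators of order at most two with smooth coefficients on $(0,\infty)$.

For $Y\geq1$, let $\Omega(Y)$ be the set of $g\in G$ such that $g\cdot\sqrt{-1}$ lies in the closed standard fundamental domain and has imaginary part at most $Y$. For $g\in\Omega(Y)$, the entries of $g$ and $g^{-1}$ are $O(Y^{1/2})$. The Hecke points of $g$ are the points $\alpha_ug$, $u\in\PP$, where
$$\alpha_u=q^{-1/2}\begin{pmatrix}1&u\\0&q\end{pmatrix}\quad(0\leq u<q),\qquad\alpha_\infty=q^{-1/2}\begin{pmatrix}q&0\\0&1\end{pmatrix}.$$
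The left $\Gamma$-coset of an integer matrix of determinant $q$ is determined by the line that its rows span modulo $q$. Hence
\begin{equation}\label{cosets}
\Gamma\alpha_u\gamma=\Gamma\alpha_{u\gamma}\qquad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{hecke}
For $\phi\in C^\infty(\Gamma\backslash G)$ and $g\in\Omega(Y)$,
$$\frac1{q+1}\sum_{u\in\PP}\phi(\alpha_ug)=\int_{\Gamma\backslash G}\phi+O\Big(q^{-1/4}Y^{O(1)}\max_{D\in\mathcal D}\|D\phi\|_\infty\Big).$$
\end{lemma}

\begin{proof}
Call the left hand side $T\phi(g)$. By the spectral decomposition of $L^2(\Gamma\backslash G)$ and the known bounds for Hecke eigenvalues (Deligne's bound and \cite{KS}), $T$ has norm $O(q^{-1/4})$ on the orthogonal complement of the constants. It commutes with each $D\in\mathcal D$. So $D(T\phi-\int\phi)$ has $L^2$ norm $O(q^{-1/4}\|D\phi\|_\infty)$. We now apply Sobolev's inequality on the unit ball around $g$ in the three-dimensional group $G$. This ball maps to $\Gamma\backslash G$ with multiplicity $\ll Y^{O(1)}$, since any $\gamma$ identifying two of its points has entries $O(Y)$.
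\end{proof}

\subsection{The windows}
Fix a real $w\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}w(t-k)^2=1$ for all $t\in\R$. Let $\mathcal K$ be the set of integers in $[K,KN'/N]$. For $k\in\mathcal K$, put
$$W_{1,k}(y)=y^{1/2}w\big(K(y-h/N)-k\big),\qquad W_{2,k}(y)=y^{1/2}w(Ky-k).$$
These functions are supported in $[1/2,4]$. For $\nu=1,2$, let $\varphi_{\nu,k}$ be the function attached to $f_\nu$ and $W_{\nu,k}$ by Lemma \ref{kirillov}, and define the matrix
$$\Phi_\nu(g)=\big(q^{-1/2}\varphi_{\nu,k}(\alpha_ug)\big)_{u\in\PP,\ k\in\mathcal K}.$$
We regard it as a linear map from $\C^{\mathcal K}$ to $\ell^2(\PP)$.

\begin{prop}\label{phi}
There is an absolute constant $A$ such that the following hold for $\nu=1,2$.
\begin{enumerate}
\item $\Phi_\nu(\gamma g)=\sigma(\gamma)\Phi_\nu(g)$ for $\gamma\in\Gamma$, $g\in G$.
\item $\|\Phi_\nu(g)\|_2\ll K^A$ and $\|\Phi_\nu(g)-\Phi_\nu(g')\|_2\ll K^A\dist(g,g')$ for $g,g'\in G$.
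\item $\|\Phi_\nu(g)\|^2\ll K^{-1}+(KY)^Aq^{-1/4}$ for $g\in\Omega(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows from (\ref{cosets}). By (\ref{sup}) we have $\|D\varphi_{\nu,k}\|_\infty\ll K^{O(1)}$ for $D\in\mathcal D$. This gives the second statement, since the distance is left invariant.

By Lemma \ref{hecke}, the $(k,k')$ entry of $\Phi_\nu(g)^*\Phi_\nu(g)$ is
$$\frac{q+1}{q}\int_{\Gamma\backslash G}\overline{\varphi_{\nu,k}}\,\varphi_{\nu,k'}+O\big((KY)^{O(1)}q^{-1/4}\big).$$
By (\ref{unitary}) the integral is $O(1/K)$, and it vanishes for $|k-k'|\geq2$. The norm of a Hermitian matrix is at most its largest absolute row sum, and the third statement follows.
\end{proof}

We now fix $Y=K^{2A+1}$ and write $\Omega=\Omega(Y)$. If $\kappa$ is small enough, then
\begin{equation}\label{flat}
\|\Phi_\nu(g)\|\ll K^{-1/2},\qquad\|\Phi_\nu(g)\|_2\ll1\qquad(g\in\Omega).
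\end{equation}
Let $g,g'\in\Omega$. The operator $\Phi_1(g')\Phi_2(g)^*$ has rank $O(K)$ and norm $O(1/K)$. So H\"older's inequality for singular values gives, for any operator $B$ and any $j\geq1$,
\begin{equation}\label{mult}
\big|\tr\big(\Phi_2(g)^*B\,\Phi_1(g')\big)\big|\leq\|B\|_{2j}\,\|\Phi_1(g')\Phi_2(g)^*\|_{\frac{2j}{2j-1}}\ll K^{-1/(2j)}\|B\|_{2j}.
\end{equation}

\subsection{An integral over a horocycle}
Put $z(x)=\mathrm n(x)\mathrm a(1/E)$ and
$$\Psi(x)=e(-hx/q)\tr\big(\Phi_2(z(x))^*\,V\,\Phi_1(z(x+q\xi))\big).$$
Let $\mathcal X$ be the set of $x\in[0,1]$ such that $z(x)$ and $z(x+q\xi)$ both lie in $\Gamma\Omega$.

\begin{lemma}\label{integral}
We have
$$S=Ne(-h\xi)\int_{\mathcal X}\Psi(x)\,\mathrm dx+O(N/K).$$
\end{lemma}

\begin{proof}
For $u\neq\infty$ we have $\alpha_uz(x)=\mathrm n((x+u)/q)\,\mathrm a(1/N)$. By (\ref{fourier}), the $k$-th columns of $\Phi_1(z(x+q\xi))$ and $\Phi_2(z(x))$ are therefore
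$$N^{-1/2}\sum_m\lambda_1(m)\,w\Big(\frac{K(m-h)}{N}-k\Big)e\Big(\frac{mx}{q}+m\xi\Big)\mathbf e_m$$
and
$$N^{-1/2}\sum_n\lambda_2(n)\,w\Big(\frac{Kn}{N}-k\Big)e\Big(\frac{nx}{q}\Big)\mathbf e_n,$$
up to multiples of $\mathbf e_\infty$ of size $O(K^{O(1)}q^{-1/2})$.

The inner product $\langle V\mathbf e_m,\mathbf e_n\rangle$ equals $e_q(P(n))$ if $m\equiv n+h\pmod q$, and vanishes otherwise. For such $m$ and $n$, the integral of $e((m-n-h)x/q)$ over $[0,1]$ detects $m=n+h$. Thus
$$Ne(-h\xi)\int_0^1\Psi(x)\,\mathrm dx=\sum_n\lambda_1(n+h)\lambda_2(n)e\Big(\frac{P(n)}q+\xi n\Big)U(n)+O\Big(\frac{NK^{O(1)}}{q}\Big),$$
where $U(n)=\sum_{k\in\mathcal K}w(Kn/N-k)^2$. We have $0\leq U\leq1$, and $U$ agrees with the indicator function of $(N,N']$ outside two intervals of length $O(N/K)$. By Cauchy--Schwarz and (\ref{rs}), the last sum is $S+O(N/K+N^{3/5})$. For small $\kappa$, all these errors are $O(N/K)$.

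It remains to remove the complement of $\mathcal X$. If $z(x)\notin\Gamma\Omega$, there are integers $b$ and $m\geq1$ with
$$(mx+b)^2+(m/E)^2<(EY)^{-1}.$$
Then $m<(E/Y)^{1/2}$, and for each $m$ such $x$ occupy measure at most $2(EY)^{-1/2}$ in any interval of length one. So $[0,1]\setminus\mathcal X$ has measure $O(1/Y)$. Since $\Psi(x)\ll K^{2A}$ by Proposition \ref{phi}, this set contributes $O(NK^{2A}/Y)=O(N/K)$.
\end{proof}

\subsection{Grouping the points of the horocycle}
Let $M=\lceil E\rceil$. For $s\in[0,1)$, put $x_i=(i+s)/M$, and let $\mathcal I_s$ be the set of $0\leq i<M$ with $x_i\in\mathcal X$. Then
\begin{equation}\label{discrete}
\int_{\mathcal X}\Psi(x)\,\mathrm dx=\int_0^1\frac1M\sum_{i\in\mathcal I_s}\Psi(x_i)\,\mathrm ds.
\end{equation}
We fix $s$, and for $i\in\mathcal I_s$ we write
$$z(x_i)=\gamma_ig_i,\qquad z(x_i+q\xi)=\gamma_i'g_i',\qquad\gamma_i,\gamma_i'\in\Gamma,\quad g_i,g_i'\in\Omega.$$

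\begin{lemma}\label{partition}
The set $\mathcal I_s$ can be partitioned into $O(K^{O(1)}Mq^{-\eta})$ classes $I$ with the following properties.
\begin{enumerate}
\item The families $(\gamma_i)_{i\in I}$ and $(\gamma'_i)_{i\in I}$ are separated.
\item The sets $\{g_i:i\in I\}$ and $\{g'_i:i\in I\}$ have diameter at most $K^{-A-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bottom row of $\gamma_i=z(x_i)g_i^{-1}$ is a primitive integer vector of length $O((EY)^{1/2})$. Suppose that two such vectors are proportional modulo $q$, but not equal up to sign. Their determinant is then a nonzero multiple of $q$, so the real lines that they span make an angle $\gg q/(EY)$. Hence each line modulo $q$ contains $O(1+EY/q)$ of these vectors.

Next suppose that $\gamma_i$ and $\gamma_{i'}$ have the same bottom row up to sign. Then $\gamma_{i'}=\pm\mathrm n(b)\gamma_i$ for some $b\in\Z$, and
$$\mathrm n\big(E(x_{i'}-x_i-b)\big)=z(x_i)^{-1}z(x_{i'}-b)=\pm g_i^{-1}g_{i'}.$$
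The right hand side has entries $O(Y)$, so $x_{i'}-x_i$ is within $O(Y/E)$ of an integer. For a given $i$ this leaves $O(Y)$ values of $i'$.

The same two bounds hold for the $\gamma_i'$. Join distinct indices $i,i'$ by an edge if either of the pairs $\gamma_i,\gamma_{i'}$ and $\gamma_i',\gamma_{i'}'$ fails to be separated. The resulting graph has maximal degree $O(Y^2(1+E/q))$. A greedy colouring therefore splits $\mathcal I_s$ into $O(Y^2(1+E/q))$ classes with the first property.

If the entries of $g,g'\in\Omega$ differ by at most $\epsilon_0$, then $g^{-1}g'=1+O(Y^{1/2}\epsilon_0)$. So $\Omega$ is a disjoint union of $O(K^{O(1)})$ sets of diameter at most $K^{-A-1}$. We subdivide each class according to the sets containing $g_i$ and $g_i'$. Since $1+E/q\ll Mq^{-\eta}$, the number of classes is as claimed.
\end{proof}

\subsection{Application of the trace bound}
Let $I$ be one of the classes. Choose $i_0\in I$ and put $g=g_{i_0}$, $g'=g'_{i_0}$. By Proposition \ref{phi}(1),
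$$\Psi(x_i)=e(-hx_i/q)\tr\big(\Phi_2(g_i)^*\,\sigma(\gamma_i)^{-1}V\sigma(\gamma_i')\,\Phi_1(g_i')\big).$$
The operator in the middle is unitary. So by Proposition \ref{phi}(2) and (\ref{flat}), replacing $g_i,g_i'$ by $g,g'$ changes this by $O(1/K)$. Thus
$$\sum_{i\in I}\Psi(x_i)=\tr\big(\Phi_2(g)^*B_I\Phi_1(g')\big)+O(|I|/K),$$
where
$$B_I=\sum_{i\in I}e(-hx_i/q)\,\sigma(\gamma_i)^{-1}V\sigma(\gamma_i').$$
Take $j=\lceil2/\eta\rceil$, so that $q^{1/(2j)}\leq q^{\eta/4}$. Then (\ref{mult}) and Proposition \ref{schatten} give
$$\sum_{i\in I}\Psi(x_i)\ll K^{-1/(2j)}\big(|I|+|I|^{1/2}q^{\eta/4}\big).$$
If $\kappa$ is small enough, Lemma \ref{partition} shows that there are $O(Mq^{-\eta/2})$ classes. Since $\sum_I|I|\leq M$, Cauchy--Schwarz gives $\sum_I|I|^{1/2}\ll Mq^{-\eta/4}$. Therefore
$$\frac1M\sum_{i\in\mathcal I_s}\Psi(x_i)\ll K^{-1/(2j)},$$
uniformly in $s$. As $j\leq3/\eta$, Lemma \ref{integral} and (\ref{discrete}) now yield
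$$S\ll NK^{-1/(2j)}\leq Nq^{-\kappa\eta^2/6}.$$
This proves Theorem \ref{thm1}, with $c=\kappa/6$.\qed

\section{Weyl sums to large moduli}
We deduce Theorem \ref{thm2} by van der Corput differencing along multiples of $r$. By (\ref{rs}), the terms with $n\leq N^{1-\eta/2}$ contribute $O(N^{1-\eta/2})$. We split the other terms into dyadic intervals $(X,X']$, with $N^{1-\eta/2}\leq X\leq N$ and $X'\leq2X$. On such an interval, put
$$a(n)=\lambda_f(n)\,e\Big(\frac{P(n)}q+\alpha n^2+\beta n\Big),$$
and put $a(n)=0$ for all other integers $n$. Let $H=\lfloor N^{\eta/2}\rfloor$. The hypotheses imply
$$H<q,\qquad rH\leq X,\qquad q^{1+\eta/2}\leq X.$$
Since $\psi$ has period $r$,
$$\sum_n\psi(n)a(n)=\frac1H\sum_n\psi(n)\sum_{m=1}^Ha(n+mr),$$
and only $O(X)$ values of $n$ contribute on the right. By Cauchy--Schwarz,
$$\Big|\sum_n\psi(n)a(n)\Big|^2\ll\frac XH\sum_{0\leq m<H}\Big|\sum_na(n+mr)\overline{a(n)}\Big|.$$
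For $m=0$ the inner sum is $O(X)$. For $m\geq1$, put $h=mr$. The inner sum then has the same absolute value as
$$\sum_{X<n\leq X'-h}\lambda_f(n+h)\lambda_f(n)\,e\Big(\frac{P(n+h)-P(n)}{q}+2\alpha hn\Big).$$
The differenced polynomial has degree $d-1\geq2$. Its leading coefficient is $dh$ times that of $P$, and so is prime to $q$. Theorem \ref{thm1}, with $\eta/2$ in place of $\eta$, bounds the sum by $O(Xq^{-c\eta^2/4})$. Since $q\geq N^\eta$, we obtain
$$\sum_n\psi(n)a(n)\ll X\big(N^{-\eta/4}+N^{-c\eta^3/8}\big).$$
Summing over the dyadic intervals proves Theorem \ref{thm2}.\qed

\section{Sums over primes}
We finally prove Theorem \ref{thm3}. Write
$$L(s)=\zeta(2s)\sum_{n\geq1}\frac{\lambda_1(n)\lambda_2(n)}{n^s}=\sum_{n\geq1}\frac{a(n)}{n^s},$$
and let $\mu_L(n)$ and $\Lambda_L(n)$ be the Dirichlet coefficients of $1/L$ and $-L'/L$. By Deligne's theorem, $L$ has an Euler product of degree four whose local roots have modulus one. So all three sequences are $O(n^\epsilon)$. Also $\Lambda_L$ is supported on prime powers, and $\Lambda_L(p)=\lambda_1(p)\lambda_2(p)\log p$. Higher prime powers contribute $O(N^{1/2+\epsilon})$. By partial summation it therefore suffices to show that
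\begin{equation}\label{goal}
\sum_{n\leq y}\Lambda_L(n)e_q(P(n))\ll Nq^{-\delta}\qquad(y\leq N).
\end{equation}

Let $U=q^{\eta/8}$, $B(s)=\sum_{n\leq U}\mu_L(n)n^{-s}$ and $C(s)=\sum_{n\leq U}\Lambda_L(n)n^{-s}$. Vaughan's identity (see \cite[Chapter 13]{IK}) reads
$$-\frac{L'}{L}=C-L'B-LBC+\Big(-\frac{L'}{L}-C\Big)(1-LB).$$
The first term contributes $O(U^{1+\epsilon})$ to (\ref{goal}). After partial summation, the next two contribute
\begin{equation}\label{typeone}
\ll N^\epsilon\sum_{l\leq U^2}\max_{y'\leq N/l}\Big|\sum_{k^2m\leq y'}\lambda_1(m)\lambda_2(m)\,e_q(P(lk^2m))\Big|.
\end{equation}
The terms with $k>U$ give $O(N^{1+\epsilon}/U)$ in total. For $k\leq U$ we have $lk^2\leq U^4<q$, so Theorem \ref{thm1} applies to the polynomial $P(lk^2X)$. We use it, with $\eta/2$ in place of $\eta$, on dyadic ranges of $m$ beyond $q^{1+\eta/2}$, and we bound the other terms trivially. Then (\ref{typeone}) is
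$$\ll N^\epsilon\big(N/U+Nq^{-c\eta^2/4}+U^3q^{1+\eta/2}\big)\ll N^{1+\epsilon}\big(q^{-\eta/8}+q^{-c\eta^2/4}\big).$$

Both factors of the last term in Vaughan's identity have coefficients supported on integers larger than $U$. This term therefore contributes $O(\log^2N)$ sums
$$\Sigma=\sum_{\substack{M_1<m\leq2M_1,\ M_2<n\leq2M_2\\ mn\leq y}}u_mv_n\,e_q(P(mn)),$$
with $u_m,v_n\ll N^\epsilon$ and $M_1M_2\leq N$. By symmetry we may assume $U\leq M_1\leq M_2$. Cauchy--Schwarz in $n$ gives
$$|\Sigma|^2\ll N^\epsilon M_2\sum_{M_1<m,m'\leq2M_1}\Big|\sum_ne_q\big(P(mn)-P(m'n)\big)\Big|,$$
where $n$ runs over a subinterval of $(M_2,2M_2]$ depending on $m$ and $m'$. There are $O(M_1+M_1^2/q)$ pairs with $m^d\equiv m'^d\pmod q$, and we bound these trivially. For the other pairs the phase has degree $d$ in $n$. Completion and Weil's bound then show that the inner sum is $O((1+M_2/q)q^{1/2}\log q)$. Since $M_1\leq N^{1/2}$, we obtain
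$$|\Sigma|^2\ll N^{2+\epsilon}\big(U^{-1}+q^{-1/2}+(q/N)^{1/2}\big)\ll N^{2+\epsilon}q^{-\eta/8}.$$
As $N\leq q^{1/\eta}$, taking $\epsilon$ small in terms of $\eta$ gives (\ref{goal}). This proves Theorem \ref{thm3}.\qed

\end{document}
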